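\documentclass[12pt]{amsart}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dinv}{dinv}
\DeclareMathOperator{\score}{sc}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Exp}{Exp}
\newcommand{\Tam}{\mathcal{T}_n^{(m)}}
\newcommand{\Kr}{\mathcal{K}_n^{(m)}}
\newcommand{\Alg}{\mathcal{A}}
\newcommand{\Fun}{\mathcal{F}}
\newcommand{\Sh}{\mathsf{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
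\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}

\title[Betti numbers from Tamari intervals]{The Betti numbers of Kronecker moduli from Tamari intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a statistic on $m$-Tamari intervals whose distribution is the sequence of Betti numbers of the moduli space of stable representations of dimension $(n-1,n)$ of the Kronecker quiver with $m+2$ arrows. Up to a shift, it is the distance of the interval minus the dinv of its upper bound. This refines, for all $m$ and $n$, the known equality between the number of intervals and the Euler characteristic.
\end{abstract}

\maketitle

\section{Introduction}

The $m$-Tamari lattice $\Tam$ is an order on $m$-ballot paths, defined by Bergeron and Pr\'eville-Ratelle \cite{BPR} in their work on diagonal harmonics. It has
\begin{equation}
\label{eq:count}
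\frac{m+1}{n(mn+1)}\binom{(m+1)^2n+m}{n-1}
\end{equation}
intervals. This is due to Chapoton \cite{Cha} for $m=1$ and to Bousquet-M\'elou, Fusy, and Pr\'eville-Ratelle \cite{BFP} in general.

The same numbers occur in geometry. Consider $m+2$ linear maps from a space of dimension $n-1$ to a space of dimension $n$. Up to changes of bases, the stable tuples form a smooth projective variety $\Kr$, known as a \emph{Kronecker moduli space}. Weist \cite{Wei} computed its Euler characteristic by torus localization, and Chapoton noticed that the result is \eqref{eq:count}. As $\Kr$ has no odd cohomology, its Betti numbers add up to the number of intervals. This leads to the problem of finding a statistic on intervals which gives each Betti number separately, see \cite{ACMR}.

The Betti numbers can be computed from Reineke's alternating formula \cite{Rei}, or from the $q$-difference equations of Astruc, Chapoton, Martinez, and Reineke \cite{ACMR}. Neither involves the lattice. On the combinatorial side, Burcroff, Lee, and Mou \cite{BLM} recently found bijections between $m$-Tamari intervals, certain plane trees, and tight gradings of a scattering diagram related to the Kronecker quiver. Their results concern the unrefined numbers. To our knowledge, no statistic giving the Betti numbers was known, even for $m=1$.

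In this paper we solve the problem for all $m$. We prove that
\[
\sum_{i}\dim H^{2i}(\Kr,\QQ)\,q^i=\sum_{B_1\le B_2}q^{\,m\binom n2+\dist(B_1,B_2)-\dinv(B_2)},
\]
where the sum is over the intervals of $\Tam$, the \emph{distance} $\dist$ is the length of a longest chain, and $\dinv$ is Haiman's statistic. These are the two statistics that Bergeron and Pr\'eville-Ratelle attached to intervals in \cite[Conjecture 1]{BPR}, for a different purpose.

Our starting point is the \emph{grafting tree}, which Pons \cite{Pon} introduced to construct the rise-contact involution. It encodes an interval by the tree of its upper bound together with some labels, and the distance is the total slack in the inequalities that these labels satisfy. The involution rests on the fact that one can rearrange the tree while the labels follow. We use the same separation of shape and labels. Since $\dinv$ only depends on the shape, we record the shape in $q$-commuting variables. It turns out that summing over all labels at a given height is then a conjugation. This lets us remove the labels one height after another, and the sum that remains can be evaluated.

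Section~\ref{sec:objects} defines the lattices, the grafting trees, and the moduli spaces. In Section~\ref{sec:statistics}, we state our main result, Theorem~\ref{thm:main}, and obtain a recurrence for its geometric side. Section~\ref{sec:labels} carries out the removal of the labels, which ends with Theorem~\ref{thm:removal}. In Section~\ref{sec:recurrence}, we deduce that the intervals satisfy the same recurrence as the moduli spaces.

\begin{Remark}
Several of our tools are adapted from elsewhere. The recurrence of Section~\ref{sec:geometry} is a form of the equations of \cite{ACMR}. We include a proof, based on the usual count of framed representations \cite{ER}. Rotating an area vector is a standard way to study $\dinv$, see for instance \cite{EH}. The series $\varphi_h$ of Section~\ref{sec:labels} count trivial heaps \cite{Vie}, and they are noncommutative elementary symmetric functions in the spirit of \cite{FG}. Their exchange relation has the shape familiar from the algebraic Bethe ansatz \cite{Fad}. Proposition~\ref{prop:schur} is close to a specialization of the formula of Carlsson and Mellit \cite{CM}, and we prove it directly. Finally, Lemma~\ref{lem:hirota} is the known bilinear identity for hypergeometric tau functions \cite{Oko,OS}.
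\end{Remark}

\section{Tamari intervals and Kronecker moduli}
\label{sec:objects}

Throughout the paper, $m\ge1$ is fixed and we write
\[
r=m+1,\qquad t=q^{-1}.
\]

\subsection{The $m$-Tamari lattice}

\begin{Definition}
An \emph{$m$-ballot path} of size $n$ is a word with $n$ letters $\mathsf N$ and $mn$ letters $\mathsf E$ in which every prefix has nonnegative \emph{level}. Here each $\mathsf N$ adds $m$ to the level and each $\mathsf E$ subtracts $1$. A nonempty path is \emph{primitive} if its nonempty proper prefixes have positive level. The \emph{area vector} $(a_1,\dots,a_n)$ lists the levels at which the steps $\mathsf N$ start.
\end{Definition}

Every path is uniquely a concatenation of primitive paths. A primitive path is uniquely written as
\begin{equation}
\label{eq:primitive}
\mathsf N\,B^{(m)}\,\mathsf E\,B^{(m-1)}\,\mathsf E\cdots B^{(1)}\,\mathsf E,
\end{equation}
where $B^{(i)}$ is an $m$-ballot path, possibly empty, which starts at level $i$.

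\begin{Definition}
The \emph{$m$-Tamari lattice} $\Tam$ is the order on $m$-ballot paths of size $n$ in which one goes up by replacing a factor $\mathsf E B$, with $B$ primitive, by $B\mathsf E$. An \emph{interval} is a pair $I=[B_1,B_2]$ with $B_1\le B_2$. Its \emph{distance} $\dist(I)$ is the largest number of cover relations in a chain from $B_1$ to $B_2$.
\end{Definition}

\subsection{Grafting trees}

Let $B$ be an $m$-ballot path. Replace each $\mathsf N$ by $m$ up-steps and each $\mathsf E$ by a down-step. The up-steps of the resulting Dyck path are the vertices of a plane forest: the descendants of $v$ are the up-steps lying strictly between $v$ and its matching down-step. The \emph{height} of a vertex is the level at which it ends, so roots have height $1$. Among the $m$ vertices coming from one letter $\mathsf N$, we call the last one a \emph{top} vertex.

\begin{Definition}
An \emph{$m$-grafting tree} is a pair $(B,\ell)$, where $\ell$ labels the vertices of the forest of $B$ by nonnegative integers, such that
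\begin{itemize}
\item $\ell(v)\ge1$ whenever $v$ is not a top vertex;
\item every vertex $v$ has nonnegative \emph{slack}
\[
d(v)=\sum_{w\text{ descendant of }v}(1-\ell(w))\;-\;\ell(v).
\]
\end{itemize}
The \emph{reduced label} $\bar\ell(v)$ is $\ell(v)$ if $v$ is a top vertex and $\ell(v)-1$ otherwise. We write $c(B,\ell)$ for the sum of $d(v)+1$ over the roots.
\end{Definition}

In \cite{Pon}, this is stated on the binary tree of the Dyck path. The right subtree of a node of that tree consists of its descendants in our forest, so the two definitions agree.

\begin{Theorem}[{\cite[Propositions 4.11, 4.12, 4.16, 5.11, and 5.14]{Pon}}]
\label{thm:pons}
The intervals of $\Tam$ with upper bound $B$ are in bijection with the $m$-grafting trees $(B,\ell)$. The distance of an interval is the sum $\sum_v d(v)$ of the slacks of its tree.
\end{Theorem}

We will use the slack in a local form. The sum of $1-\ell(w)$ over a vertex $v$ and its descendants is $d(v)+1$. So $d(v)+\ell(v)$ is the sum of $d(w)+1$ over the children $w$ of $v$. Let $v_1,\dots,v_m$ be the vertices coming from the first letter of \eqref{eq:primitive}. The children of $v_i$ are $v_{i+1}$, if $i<m$, and the roots of $B^{(i)}$. With the convention $d(v_{m+1})=0$, we get
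\begin{equation}
\label{eq:local}
d(v_i)=d(v_{i+1})+c(B^{(i)},\ell)-\bar\ell(v_i)\qquad(1\le i\le m).
\end{equation}

\subsection{Kronecker moduli}

A \emph{representation} of the Kronecker quiver with $m+2$ arrows consists of two finite-dimensional vector spaces $V,W$ and linear maps $\rho_1,\dots,\rho_{m+2}\colon V\to W$. Its dimension is $(\dim V,\dim W)$. For a subspace $U\subseteq V$, we set $\rho(U)=\sum_i\rho_i(U)$.

\begin{Definition}
A representation of dimension $(n-1,n)$ is \emph{stable} if $\dim\rho(U)>\dim U$ for all $U\ne0$. A representation of dimension $(d,d)$ is \emph{balanced} if $\dim\rho(U)\ge\dim U$ for all $U$.
\end{Definition}

These are the usual slope stability and semistability for these dimensions. We use the following standard facts \cite{Kin,Rei}.
\begin{itemize}
\item Balanced representations are closed under kernels, cokernels, and extensions.
\item The groups $\Ext^2$ vanish. If $M$ and $M'$ have dimensions $(a,b)$ and $(a',b')$, then
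\begin{equation}
\label{eq:euler}
\dim\Hom(M,M')-\dim\Ext^1(M,M')=aa'+bb'-(m+2)ab'.
\end{equation}
\item The stable complex representations of dimension $(n-1,n)$ have a smooth projective moduli space $\Kr$, of dimension $mn(n-1)$.
\item Over $\FF_q$, a stable representation of dimension $(n-1,n)$ has $q-1$ automorphisms. The odd cohomology of $\Kr$ vanishes, and the number of isomorphism classes of these representations is
\begin{equation}
\label{eq:points}
k_n(q)=\sum_i\dim H^{2i}(\Kr,\QQ)\,q^i.
\end{equation}
\end{itemize}

\section{Statistics}
\label{sec:statistics}

\subsection{Statement of the main result}

The next statistic is due to Haiman, see \cite{Loe}. We need it on arbitrary sequences of integers.

\begin{Definition}
For $a=(a_1,\dots,a_n)\in\ZZ^n$, we set $\dinv(a)=\sum_{i<j}\score(a_i-a_j)$, where
\[
\score(p)=\begin{cases}
m+p&\text{if }-m\le p\le0,\\
m+1-p&\text{if }1\le p\le m,\\
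0&\text{otherwise.}
\end{cases}
\]
The $\dinv$ of an $m$-ballot path is that of its area vector. The \emph{degree} of an interval $I=[B_1,B_2]$ of $\Tam$ is
\[
\deg(I)=m\binom n2+\dist(I)-\dinv(B_2).
\]
\end{Definition}

\begin{Theorem}
\label{thm:main}
For all $m,n\ge1$ and all $i$, the dimension of $H^{2i}(\Kr,\QQ)$ is the number of intervals of $\Tam$ of degree $i$.
\end{Theorem}

As a first example, take $n=2$. The lattice is the chain of area vectors $(0,j)$ with $0\le j\le m$, and the interval from $(0,i)$ to $(0,j)$ has degree $2j-i$. The sum of the $q^{2j-i}$ is the Gaussian binomial $\binom{m+2}{2}_q$. This agrees with the fact that $\mathcal K_2^{(m)}$ is a Grassmannian of planes in dimension $m+2$.

For $m=1$ and $n=3$, we sort the $13$ intervals by their upper bound.
\[
\begin{array}{c|c|l|l}
\text{area vector}&\dinv&\sum q^{\dist}&\sum q^{\deg}\\ \hline
(0,0,0)&3&1&1\\
(0,1,0)&2&1+q&q+q^2\\
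(0,0,1)&1&1+q&q^2+q^3\\
(0,1,1)&1&1+q+q^2&q^2+q^3+q^4\\
(0,1,2)&0&1+2q+q^2+q^3&q^3+2q^4+q^5+q^6
\end{array}
\]
The last column gives the Betti numbers $1,1,3,3,3,1,1$. In the same way, one finds
\begin{align*}
&1,1,3,5,8,10,12,10,8,5,3,1,1&&\text{for }m=1,\ n=4,\\
&1,1,3,4,7,8,10,8,7,4,3,1,1&&\text{for }m=2,\ n=3.
\end{align*}

To prove the theorem, we study the series
\begin{equation}
\label{eq:P}
P(z)=1+\sum_{n\ge1}z^n\sum_{I=[B_1,B_2]\text{ in }\Tam}q^{\dist(I)-\dinv(B_2)}.
\end{equation}
We will show that it satisfies
\begin{equation}
\label{eq:system}
\frac{P(qz)-P(z)}{q-1}=z\prod_{j=0}^{m}R(q^{-j}z),
\qquad\text{where}\quad
R(z)=\frac{qP(q^rz)-P(z)}{q-1}.
\end{equation}
Taking the coefficient of $z^n$ expresses each coefficient of $P$ in terms of the previous ones. So \eqref{eq:system} has only one solution with constant term $1$, whether $q$ is a variable or a prime power.

\subsection{The recurrence on moduli spaces}
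\label{sec:geometry}

\begin{Proposition}[compare \cite{ACMR}]
\label{prop:geometry}
For every prime power $q$, the series
\[
1+\sum_{n\ge1}q^{-m\binom n2}k_n(q)z^n
\]
is a solution of \eqref{eq:system}.
\end{Proposition}

We work over $\FF_q$ and count each isomorphism class with the inverse of its number of automorphisms as a weight. Let $\gamma_d$ be the weighted number of balanced representations of dimension $(d,d)$, and let $\Gamma(z)=\sum_{d\ge0}q^{-m\binom d2}\gamma_dz^d$. The proof uses the following lemma twice.

\begin{Lemma}
\label{lem:framing}
Let $\Fun$ be an exact contravariant functor from balanced representations to vector spaces, with $\dim\Fun(N)=ed$ when $N$ has dimension $(d,d)$. Call $\xi\in\Fun(N)$ \emph{nondegenerate} if its restriction to every nonzero balanced subrepresentation is nonzero. Let $b_d$ be the weighted number of nondegenerate pairs $(N,\xi)$ of dimension $(d,d)$. Then
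\[
\sum_{d\ge0}q^{-m\binom d2}b_dz^d=\frac{\Gamma(q^ez)}{\Gamma(z)}.
\]
\end{Lemma}

\begin{proof}
Take any pair $(N,\xi)$. If $\xi$ vanishes on two balanced subrepresentations $N_1$ and $N_2$, then it vanishes on their sum, because $\Fun(N_1+N_2)$ embeds in $\Fun(N_1\oplus N_2)$. So there is a largest balanced $N'\subseteq N$ on which $\xi$ vanishes. By exactness, $\xi$ comes from a unique $\xi''\in\Fun(N/N')$, and the maximality of $N'$ is equivalent to the nondegeneracy of $\xi''$.

By \eqref{eq:euler}, we have $|\Ext^1(N'',N')|/|\Hom(N'',N')|=q^{md'd''}$ when $N'$ and $N''$ have dimensions $(d',d')$ and $(d'',d'')$. Hence $q^{ed}\gamma_d=\sum_{d'+d''=d}q^{md'd''}\gamma_{d'}b_{d''}$, which is the statement.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:geometry}]
Let $S_V$ and $S_W$ be the representations of dimensions $(1,0)$ and $(0,1)$, and let $n\ge1$.

First take $\Fun(N)=\Hom(N,S_V)=V^*$, so that $e=1$. A nonzero $\xi$ on a representation $N$ of dimension $(n,n)$ is the same as an extension $0\to M\to N\to S_V\to0$. We claim that $N$ is balanced and $\xi$ is nondegenerate if and only if $M$ is stable and the extension does not split.

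Suppose that $N$ is balanced and $\xi$ is nondegenerate. A nonzero $U\subseteq\ker\xi$ with $\dim\rho(U)=\dim U$ would give a balanced subrepresentation on which $\xi$ vanishes, so $M$ is stable. A splitting would give a line $U$ with $\rho(U)=0$, which is excluded. Conversely, suppose that $M$ is stable and that the extension does not split, and let $U\neq0$. If $U\cap\ker\xi\ne0$, then $\dim\rho(U)\ge\dim(U\cap\ker\xi)+1\ge\dim U$. Otherwise $U$ is a line, and $\rho(U)\ne0$ because there is no splitting. So $N$ is balanced. As $M$ has no nonzero balanced subrepresentation, $\xi$ is nondegenerate.

For $M$ stable, we have $\Hom(S_V,M)=0$ and $\dim\Ext^1(S_V,M)=rn+1$. Thus $b_n=k_n(q)(q^{rn+1}-1)/(q-1)$. By the lemma, the series $R$ attached to our series in \eqref{eq:system} is
\begin{equation}
\label{eq:RGamma}
R(z)=\Gamma(qz)/\Gamma(z).
\end{equation}

Now take $\Fun(N)=\Ext^1(N,S_W)$. For $N$ balanced we have $\rho(V)=W$, so $\Hom(N,S_W)=0$. Hence $\Fun$ is exact and $e=r$. Let $N$ be balanced of dimension $(n-1,n-1)$, and let $\xi$ be the class of $0\to S_W\to M\to N\to0$. For $U\neq0$, we have
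\[
\dim\rho_M(U)\ge\dim\rho_N(U)\ge\dim U.
\]
Both are equalities exactly when $(U,\rho_N(U))$ is balanced and lifts to $M$. So $M$ is stable if and only if $\xi$ is nondegenerate. Moreover, the quotient of a stable $M$ by any line of $W$ is balanced. Nondegenerate pairs thus correspond to stable representations with a nonzero vector of $W$, and $b_{n-1}=k_n(q)(q^n-1)/(q-1)$. The lemma and \eqref{eq:RGamma} give
\[
\sum_{n\ge1}\frac{q^n-1}{q-1}\,q^{-m\binom n2}k_n(q)\,(q^mz)^{n-1}=\frac{\Gamma(q^rz)}{\Gamma(z)}=\prod_{j=0}^mR(q^jz).
\]
Replacing $z$ by $q^{-m}z$, we obtain \eqref{eq:system}.
\end{proof}

\section{Removing the labels}
\label{sec:labels}

From now on, $q$ is a variable and the scalars are $\QQ((q))$.

\subsection{An algebra of area vectors}

The function $\score$ satisfies $\score(p)=\score(1-p)$. Besides, $\score(p)-\score(-p)$ is $1$ for $1\le p\le m$ and $0$ for $p>m$. The second property shows that the linear map $\eps$ below is well defined.

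\begin{Definition}
Let $u_h$, for $h\in\ZZ$, be variables of degree $1$ subject to
\[
u_ju_h=t\,u_hu_j\quad\text{if }1\le j-h\le m,\qquad u_ju_h=u_hu_j\quad\text{if }j-h>m.
\]
We set $y_h=q^hu_h$ and
\[
\eps(u_{a_1}\cdots u_{a_n})=z^nt^{\dinv(a_1,\dots,a_n)}.
\]
We write $\sigma$ for the automorphism $u_h\mapsto u_{h+1}$.
\end{Definition}

We need some infinite sums. Let $\Alg_n$ be the space of possibly infinite linear combinations of monomials $y_{h_1}\cdots y_{h_n}$, with $h_1\le\dots\le h_n$, in which the indices and the $q$-adic valuations of the coefficients are bounded below. We work in the algebra $\Alg=\prod_n\Alg_n$. As $0\le\dinv\le m\binom n2$ in degree $n$, the map $\eps$ extends to a map $\Alg\to\QQ((q))[[z]]$. The auxiliary variables $x,w,x_1,x_2,\dots$ are central, and our series are polynomial in them in each degree.

\begin{Lemma}[rotation]
\label{lem:rotation}
For all $a,b\in\Alg$, we have $\eps(ba)=\eps(\sigma(a)b)$.
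\end{Lemma}

\begin{proof}
It is enough to consider monomials. A letter $u_i$ of $b$ and a letter $u_j$ of $a$ contribute $\score(i-j)$ on the left and $\score(j+1-i)$ on the right. These are equal. Pairs of letters within $a$ or within $b$ contribute the same on both sides.
\end{proof}

The vanishing of $\score(p)$ for $p\le-m$ and for $p\ge r$ also gives
\begin{equation}
\label{eq:far}
\eps(u_{-m}\,a)=\eps(a\,u_{-r})=z\,\eps(a)\qquad\text{if $a$ only involves letters $u_h$ with $h\ge0$.}
\end{equation}

\subsection{Grafting in the algebra}

\begin{Definition}
For $h\ge0$ and $k\in\NN\cup\{\infty\}$, we set
\[
f_h^{[k]}(x)=\sum_{(B,\ell)}q^{\sum_vd(v)}\,(q^hx)^{c(B,\ell)}\,u_{h+a_1}\cdots u_{h+a_n}.
\]
Here $(a_1,\dots,a_n)$ is the area vector of $B$. The sum is over the $m$-grafting trees of all sizes $n\ge0$ such that $\bar\ell(v)=0$ for every vertex $v$ of height greater than $k-h$.
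\end{Definition}

In other words, we raise the path by $h$ and allow nonzero reduced labels up to level $k$ only. By Theorem~\ref{thm:pons}, we have
\begin{equation}
\label{eq:Peps}
P(z)=\eps\bigl(f_0^{[\infty]}(1)\bigr).
\end{equation}

Let $\Sh$ be the operator $\Sh g(x)=(g(x)-g(0))/x$. One checks on monomials that
\begin{equation}
\label{eq:shift}
\Bigl(\frac1{1-w\Sh}\,g\Bigr)(0)=g(w),\qquad \frac{\Sh}{1-w\Sh}\,g=\frac{g(x)-g(w)}{x-w}.
\end{equation}

\begin{Proposition}
\label{prop:grafting}
Fix $k$. Let $D_j$ be $(1-q^{-j}\Sh)^{-1}$ if $j\le k$, and the identity otherwise. Then the series $f_h=f_h^{[k]}$ satisfy
\begin{equation}
\label{eq:grafting}
f_h=(1-xg_{h,1})^{-1},\quad\text{where}\quad g_{h,m+1}=y_h,\quad g_{h,i}=D_{h+i}\bigl(g_{h,i+1}f_{h+i}\bigr)\ \ (1\le i\le m).
\end{equation}
\end{Proposition}

\begin{proof}
The weights are multiplicative under concatenation, so we have to show that $xg_{h,1}$ counts the primitive paths. We read \eqref{eq:primitive} from left to right and choose the slacks of $v_m,\dots,v_1$ in this order.

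Suppose that $g_{h,i+1}$ accounts for the factors $q^{d(v)}$ of all vertices treated so far, and carries an extra factor $(q^{h+i}x)^{d(v_{i+1})}$. This holds for $i=m$. After multiplication by $f_{h+i}$, the extra factor is $(q^{h+i}x)^e$ with $e=d(v_{i+1})+c(B^{(i)},\ell)$. By \eqref{eq:local}, the slack $d(v_i)$ is any number from $0$ to $e$ if $h+i\le k$, and it is $e$ otherwise. In both cases, $D_{h+i}$ replaces the extra factor by the sum over these choices of
\[
(q^{h+i}x)^{d(v_i)}=q^{d(v_i)}(q^{h+i-1}x)^{d(v_i)}.
\]
So $g_{h,i}$ has the same description as $g_{h,i+1}$. At the end, $xy_h(q^hx)^{d(v_1)}=u_h(q^hx)^{d(v_1)+1}$ is the required weight.
\end{proof}

When $k=0$, the recursion can be solved.

\begin{Definition}
For $h\in\ZZ$, we set
\[
\varphi_h(x)=\sum_{n\ge0}(-x)^n\sum_{\substack{i_1\ge h\\ i_{j+1}\ge i_j+r}}y_{i_1}\cdots y_{i_n},
\qquad
\beta_h(x)=y_h\,\varphi_{h+r}(x).
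\]
For $k-m\le h<k$, we set $e_{h,k}(x)=\beta_h(x)\varphi_k(x)^{-1}$.
\end{Definition}

Separating the terms that contain $y_h$ gives
\begin{equation}
\label{eq:phi}
\varphi_h=\varphi_{h+1}-x\beta_h.
\end{equation}
So the series $f_h=\varphi_{h+1}\varphi_h^{-1}$ satisfy $f_h^{-1}=1-xy_hf_{h+m}\cdots f_{h+1}$. This is \eqref{eq:grafting} for $k=0$, which determines its solution degree by degree. Hence, for $h\ge0$,
\begin{equation}
\label{eq:f0}
f_h^{[0]}=\varphi_{h+1}\varphi_h^{-1},\qquad e_{h,k}=y_hf_{h+m}^{[0]}\cdots f_k^{[0]}.
\end{equation}
We also note that
\begin{equation}
\label{eq:sigma}
\varphi_{h+1}(x)=\sigma\bigl(\varphi_h(qx)\bigr),\qquad \beta_{h+1}(x)=q\,\sigma\bigl(\beta_h(qx)\bigr).
\end{equation}

\subsection{The exchange relation}

\begin{Proposition}
\label{prop:exchange}
For every $k$, the series $\varphi_k(x)$ and $\varphi_k(w)$ commute. For $k-m\le h<k$, we have
\begin{equation}
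\label{eq:exchange}
(x-w)\,\varphi_k(x)\beta_h(w)=(tx-w)\,\beta_h(w)\varphi_k(x)+(1-t)x\,\beta_h(x)\varphi_k(w).
\end{equation}
\end{Proposition}

\begin{proof}
It is enough to prove this after setting $y_j=0$ for $j\ge k_0$, with $k_0$ arbitrary. For $k\ge k_0$, we then have $\varphi_k=1$ and $\beta_h=y_h$, and both statements hold. We proceed by decreasing induction on $k$.

For the commutation, write $\varphi_k=\varphi-x\beta$ with $\varphi=\varphi_{k+1}$ and $\beta=\beta_k$. By induction, $\varphi(x)\varphi(w)$ and $\beta(x)\beta(w)=y_k^2\varphi_{k+r}(x)\varphi_{k+r}(w)$ are symmetric in $x$ and $w$. By \eqref{eq:exchange} for $k+1$, the cross term is, up to sign,
\[
w\varphi(x)\beta(w)+x\beta(x)\varphi(w)=\frac{x(x-tw)\beta(x)\varphi(w)-w(w-tx)\beta(w)\varphi(x)}{x-w},
\]
which is symmetric too.

For \eqref{eq:exchange}, let $j=h+r$, so that $k<j\le k+m$. We now write $\varphi=\varphi_j$ and $\beta=\beta_k+\dots+\beta_{j-1}$. Then $\varphi_k=\varphi-x\beta$ and $\beta_h=y_h\varphi$. The letter $y_h$ commutes with $\varphi$. Each monomial of $\beta$ has exactly one letter of index at most $h+m$, so $\beta y_h=ty_h\beta$. After moving $y_h$ to the left, it remains to prove
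\begin{multline*}
(x-w)\bigl(\varphi(x)-tx\beta(x)\bigr)\varphi(w)\\
=(tx-w)\varphi(w)\bigl(\varphi(x)-x\beta(x)\bigr)+(1-t)x\,\varphi(x)\bigl(\varphi(w)-w\beta(w)\bigr).
\end{multline*}
The terms without $\beta$ cancel, and we are left with
\begin{equation}
\label{eq:inverse}
t(x-w)\,\beta(x)\varphi(w)=(tx-w)\,\varphi(w)\beta(x)+(1-t)w\,\varphi(x)\beta(w).
\end{equation}
By induction, \eqref{eq:exchange} holds for $\varphi$ and each summand of $\beta$. We apply it to both products on the right of \eqref{eq:inverse}. The terms in $\beta(w)\varphi(x)$ cancel, and the coefficient of $\beta(x)\varphi(w)$ is
\[
\frac{(tx-w)(x-tw)+(1-t)^2xw}{x-w}=t(x-w).\qedhere
\]
\end{proof}

\subsection{Labels as a conjugation}

\begin{Definition}
We define commuting elements $\pi_{k,1},\pi_{k,2},\dots$ and an element $Q_k$ of $\Alg$ by
\[
\varphi_k(x)=\exp\Bigl(-\sum_{j\ge1}\pi_{k,j}\frac{x^j}{j}\Bigr),\qquad
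Q_k=\exp\Bigl(-\sum_{j\ge1}\pi_{k,j}\frac{q^{-kj}}{j(1-t^j)}\Bigr).
\]
We set $Z(z)=\eps(Q_0)$.
\end{Definition}

The element $Q_k$ only involves letters of index at least $k$. By \eqref{eq:sigma}, we have $\sigma(Q_k)=Q_{k+1}$, and so $\eps(Q_k)=Z(z)$ for all $k$.

\begin{Lemma}
\label{lem:conjugation}
Let $k-m\le h<k$ and $e=e_{h,k}(x)$. Then
\begin{equation}
\label{eq:conjugation}
\varphi_k(w)\,e\,\varphi_k(w)^{-1}=\frac{1-tw\Sh}{1-w\Sh}\,e,
\qquad
Q_k\,e\,Q_k^{-1}=\frac1{1-q^{-k}\Sh}\,e.
\end{equation}
\end{Lemma}

\begin{proof}
Exchange $x$ and $w$ in \eqref{eq:exchange}, and multiply on the right by $\varphi_k(x)^{-1}\varphi_k(w)^{-1}$. This gives
\[
\varphi_k(w)e(x)\varphi_k(w)^{-1}=e(x)+(1-t)w\,\frac{e(x)-e(w)}{x-w},
\]
which is the first identity by \eqref{eq:shift}. Conjugation commutes with $\Sh$, so this identity holds for every $\Sh^ie$. We may thus take the logarithms of the two operators, as series in $w$. We get $[\pi_{k,j},e]=-(1-t^j)\Sh^je$. Conjugation by $Q_k$ therefore acts on $e$ as $\exp\bigl(\sum_jq^{-kj}\Sh^j/j\bigr)=(1-q^{-k}\Sh)^{-1}$.
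\end{proof}

The last operator is exactly the one that sums over a label at level $k$ in Proposition~\ref{prop:grafting}.

\begin{Proposition}
\label{prop:level}
For $k\ge1$, we have $Q_k\,f_0^{[k-1]}=f_0^{[k]}\,Q_k$.
\end{Proposition}

\begin{proof}
We compare the recursions \eqref{eq:grafting} for $k-1$ and for $k$. In both, $f_j=f_j^{[0]}$ for $j\ge k$, since all vertices have positive height. Let $h\ge0$ with $k-m\le h<k$. By \eqref{eq:f0}, the series $g_{h,k-h}$ is $e_{h,k}$ in the first recursion and $(1-q^{-k}\Sh)^{-1}e_{h,k}$ in the second.

The series $f_{k-1},\dots,f_0$ are then computed from these $g_{h,k-h}$ and from the letters $y_h$ with $h<k-m$. The computation is the same in both cases. It uses sums, products, inverses, and the operators $D_j$ with $j<k$, all of which commute with conjugation by $Q_k$. This conjugation fixes the $y_h$ with $h<k-m$. By Lemma~\ref{lem:conjugation}, it sends the first value of $g_{h,k-h}$ to the second.
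\end{proof}

\begin{Theorem}
\label{thm:removal}
We have $\eps(Q_0\,u_{-m})=z\,Z(z)P(z)$.
\end{Theorem}

\begin{proof}
Write $F_k=f_0^{[k]}(1)$. Lemma~\ref{lem:rotation} and Proposition~\ref{prop:level} give
\[
\eps(F_kQ_k)=\eps(Q_{k+1}F_k)=\eps(F_{k+1}Q_{k+1}),
\]
so this series does not depend on $k\ge0$. Fix $n$ and take $k\ge mn$. Up to degree $n$, the series $F_k$ agrees with $F_\infty$, and its letters have index at most $m(n-1)$. The letters of $Q_k$ have index at least $mn$. So a letter of $F_k$ and a letter of $Q_k$ contribute nothing to $\dinv$, and $\eps(F_kQ_k)=\eps(F_\infty)\eps(Q_k)$ modulo $z^{n+1}$. With \eqref{eq:Peps}, this proves that $\eps(F_0Q_0)=Z(z)P(z)$.

Finally, $e_{-m,0}=y_{-m}f_0^{[0]}(x)$ has constant term $y_{-m}$. Setting $x=0$ in the second identity of \eqref{eq:conjugation} and using \eqref{eq:shift}, we get $Q_0u_{-m}=u_{-m}F_0Q_0$. We conclude with \eqref{eq:far}.
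\end{proof}

\section{The recurrence on intervals}
\label{sec:recurrence}

We now compute the two traces of Theorem~\ref{thm:removal}. We use the Schur functions $s_\lambda$ and the power sums $p_j$ of \cite{Mac}, with plethystic brackets and $\Exp[X]=\exp(\sum_jp_j[X]/j)$. The alphabets $\ba$ and $\bb$ are given by
\[
p_j[\ba]=\frac1{1-q^j},\qquad p_j[\bb]=\frac1{1-t^j},\qquad\text{so that}\quad \ba-1=q\ba,\quad \bb+q=q\bb.
\]
For a partition $\lambda$, we set $\kappa(\lambda)=\sum_{(i,j)\in\lambda}(j-i)$ and $C_\lambda=\sum_{(i,j)\in\lambda}q^{j-i}$. Let
\[
\tau(z;X,Y)=\sum_\lambda(-z)^{|\lambda|}q^{r\kappa(\lambda)}s_\lambda[X]s_\lambda[Y].
\]

\subsection{A Schur expansion}

Take variables $x_1,\dots,x_\nu$. Let $T_i$ be the substitution $x_i\mapsto qx_i$, and let $\Delta=\prod_{i<j}(x_i-x_j)$. Because $t=q^{-1}$, we have
\begin{equation}
\label{eq:A}
A_j:=\prod_{k\ne j}\frac{x_j-tx_k}{x_j-x_k}=t^{\nu-1}\,\frac{T_j\Delta}{\Delta}.
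\end{equation}
Set $\mathcal E=\sum_iT_i-(1+q+\dots+q^{\nu-1})$. From $\Delta s_\lambda=\det(x_i^{\lambda_j+\nu-j})$, we read
\begin{align}
\label{eq:eigen}
\mathcal E(\Delta s_\lambda)&=q^{\nu-1}(q-1)\,C_\lambda\,\Delta s_\lambda,\\
\label{eq:pieri}
\sum_ix_iT_i^k(\Delta s_\mu)&=q^{k(\nu-1)}\sum_{\lambda=\mu+\square}q^{k(\kappa(\lambda)-\kappa(\mu))}\,\Delta s_\lambda.
\end{align}
The last sum is over the partitions obtained by adding a box to $\mu$. We need two lemmas. The first one is classical.

\begin{Lemma}
\label{lem:hook}
We have $(1-q)\,C_\lambda\,s_\lambda[\ba]=\sum_{\mu=\lambda-\square}s_\mu[\ba]=(\partial s_\lambda/\partial p_1)[\ba]$.
\end{Lemma}

\begin{proof}
Let $\Pi=\sum_\lambda s_\lambda[\ba]s_\lambda(x_1,\dots,x_\nu)=\prod_i\prod_{k\ge0}(1-q^kx_i)^{-1}$. Then $T_i\Pi=(1-x_i)\Pi$. Using \eqref{eq:eigen} and \eqref{eq:pieri} for the empty partition, we find $\mathcal E(\Delta\Pi)=-q^{\nu-1}(x_1+\dots+x_\nu)\Delta\Pi$. The coefficient of $\Delta s_\lambda$, for $\nu\ge|\lambda|$, gives the first equality. The second is the Pieri rule.
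\end{proof}

\begin{Lemma}
\label{lem:onebody}
Let $L$ be the matrix of operators $L_{ij}=\dfrac{(1-t)x_j}{x_j-tx_i}\,T_j$. Then
\[
\sum_{i,j}x_iT_i\,(L^m)_{ij}=\sum_ix_iT_i^{\,r}.
\]
\end{Lemma}

\begin{proof}
The left side is the sum of $x_{i_1}T_{i_1}L_{i_1i_2}\cdots L_{i_{r-1}i_r}$ over all sequences $(i_1,\dots,i_r)$. Set $w_a=q^ex_{i_a}$, where $e$ is the number of $b<a$ with $i_b=i_a$. Moving the substitutions to the right turns this term into
\[
\frac{(1-t)^m\,w_1\cdots w_r}{(w_2-w_1)\cdots(w_r-w_{r-1})}\;T_{i_1}\cdots T_{i_r}.
\]
The constant sequences give the right side, since $L_{ii}=T_i$.

Now fix the multiset $\{i_1,\dots,i_r\}$, with $k\ge2$ distinct values. The numerator and the substitution are then fixed, and $(w_1,\dots,w_r)$ runs over the shuffles of $k$ nonempty words of the form $(x_i,qx_i,q^2x_i,\dots)$. We show that the sum of $1/\prod_a(w_a-w_{a-1})$ over these shuffles is zero. This is a well known identity of Kleiss--Kuijf type \cite{KK}.

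Treat the letters as independent variables, and multiply the sum by all the differences of consecutive letters within each word. The only possible poles left are simple poles along $w=w'$, for letters $w,w'$ of different words. The shuffles in which $w$ and $w'$ are adjacent are paired by exchanging these two letters, and their residues cancel. So we obtain a polynomial. It is homogeneous of degree $1-k<0$, hence zero.
\end{proof}

\begin{Proposition}
\label{prop:schur}
Let $\Phi=\varphi_0(x_1)\cdots\varphi_0(x_\nu)$ and $c_\lambda=(-z)^{|\lambda|}q^{r\kappa(\lambda)}s_\lambda[\ba]$. Then
\begin{align}
\label{eq:trace1}
\eps(\Phi)&=\sum_\lambda c_\lambda\,s_\lambda(x_1,\dots,x_\nu),\\
\label{eq:trace2}
\eps(\Phi\,u_{-m})&=z\sum_\lambda\bigl(1+(1-t)(q-1)C_\lambda\bigr)\,c_\lambda\,s_\lambda(x_1,\dots,x_\nu).
\end{align}
\end{Proposition}

For example, the monomials of $\varphi_0$ have no $\dinv$. So for $\nu=1$, the coefficient of $(-zx_1)^n$ in $\eps(\Phi)$ is $q^{r\binom n2}/((1-q)\cdots(1-q^n))$, in agreement with \eqref{eq:trace1}.

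\begin{proof}
The series $\Psi=\eps(\Phi)$ is symmetric by Proposition~\ref{prop:exchange}. Let $\Phi_i$ be the product $\Phi$ without its factor $\varphi_0(x_i)$. We set
\[
U_{h,i}=\eps\bigl(\beta_h(x_i)\Phi_i\bigr),\qquad V_{h,i}=\eps\bigl(\Phi_i\,\beta_h(x_i)\bigr).
\]
Lemma~\ref{lem:rotation} and \eqref{eq:sigma} give
\begin{equation}
\label{eq:rot}
\eps\bigl(\varphi_1(x_i)\Phi_i\bigr)=T_i\Psi,\qquad U_{h,i}=q\,T_iV_{h-1,i}.
\end{equation}
With \eqref{eq:phi} and \eqref{eq:far}, we obtain the two boundary values
\begin{equation}
\label{eq:boundary}
x_iU_{0,i}=(T_i-1)\Psi,\qquad V_{-r,i}=zq^{-r}\Psi.
\end{equation}

We now connect these two values. Let $-m\le h\le-1$ and $e=e_{h,0}$. By \eqref{eq:conjugation} and \eqref{eq:shift}, the element $\Phi_i\,e(x_i)\,\Phi_i^{-1}$ is obtained by applying to $e$ the operator
\[
\frac{\prod_{j\ne i}(1-tx_j\Sh)}{\prod_j(1-x_j\Sh)}=\sum_j\frac{(1-t)x_j}{x_j-tx_i}\,\frac{A_j}{1-x_j\Sh}
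\]
and setting $x=0$. The equality above is a partial fraction expansion. We multiply on the right by $\Phi$, use $e(x_j)\Phi=\beta_h(x_j)\Phi_j$, and apply $\eps$. This gives
\[
V_{h,i}=\sum_j\frac{(1-t)x_j}{x_j-tx_i}\,A_j\,U_{h,j}.
\]
By \eqref{eq:A} and \eqref{eq:rot}, this reads $\Delta V_{h,i}=qt^{\nu-1}\sum_jL_{ij}(\Delta V_{h-1,j})$. Applying it $m$ times and using \eqref{eq:boundary}, we get
\[
q\,\Delta V_{-1,i}=z\,t^{m(\nu-1)}\sum_j(L^m)_{ij}(\Delta\Psi).
\]
Apply $x_iT_i$ to both sides and sum over $i$. By \eqref{eq:rot} and \eqref{eq:boundary}, the left side becomes $\sum_i(T_i\Delta)\,(T_i-1)\Psi=\mathcal E(\Delta\Psi)$. Lemma~\ref{lem:onebody} computes the right side, so that
\[
\mathcal E(\Delta\Psi)=z\,t^{m(\nu-1)}\sum_ix_iT_i^{\,r}(\Delta\Psi).
\]
By \eqref{eq:eigen} and \eqref{eq:pieri}, the Schur coefficients $c'_\lambda$ of $\Psi$ satisfy
\[
(q-1)\,C_\lambda\,c'_\lambda=z\sum_{\mu=\lambda-\square}q^{r(\kappa(\lambda)-\kappa(\mu))}c'_\mu.
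\]
This determines them from $c'_\emptyset=1$. By Lemma~\ref{lem:hook}, the $c_\lambda$ satisfy the same recursion, which proves \eqref{eq:trace1}.

For \eqref{eq:trace2}, we argue in the same way with $e=e_{-m,0}$ and the expansion
\[
\prod_j\frac{1-tx_j\Sh}{1-x_j\Sh}=t^\nu+(1-t)\sum_j\frac{A_j}{1-x_j\Sh}.
\]
Since $e(0)=y_{-m}$, we get $\Phi u_{-m}=u_{-m}\bigl(t^\nu\Phi+(1-t)\sum_jA_j\,\varphi_1(x_j)\Phi_j\bigr)$. Then \eqref{eq:far} and \eqref{eq:rot} give
\[
\eps(\Phi u_{-m})=z\Bigl(t^\nu+(1-t)\sum_jA_jT_j\Bigr)\Psi.
\]
By \eqref{eq:A} and \eqref{eq:eigen}, the operator in parentheses multiplies $s_\lambda$ by $1+(1-t)(q-1)C_\lambda$.
\end{proof}

\begin{Proposition}
\label{prop:tau}
Let $\dot Z(z)$ be the derivative of $\tau(z;X,Y)$ with respect to $p_1[Y]$, evaluated at $X=\bb$ and $Y=\ba$. Then
\[
Z(z)=\tau(z;\bb,\ba),\qquad P(z)=1+(t-1)\frac{\dot Z(z)}{Z(z)}.
\]
\end{Proposition}

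\begin{proof}
We have $\Phi=\exp\bigl(-\sum_j\pi_{0,j}\,p_j(x_1,\dots,x_\nu)/j\bigr)$. As $\nu$ is arbitrary, we may replace each $p_j$ by $p_j[\bb]$ in Proposition~\ref{prop:schur}. This turns $\Phi$ into $Q_0$, and \eqref{eq:trace1} gives the first identity. By Lemma~\ref{lem:hook}, \eqref{eq:trace2} becomes $\eps(Q_0u_{-m})=z\bigl(Z+(t-1)\dot Z\bigr)$. We conclude with Theorem~\ref{thm:removal}.
\end{proof}

\subsection{Two bilinear identities}

We write $[w^k]$ for the extraction of a coefficient.

\begin{Lemma}
\label{lem:hirota}
For $k\in\{1,2\}$ and all alphabets $X,X',Y,Y'$, we have
\begin{multline*}
[w^k]\;\Exp\Bigl[\frac{Y'-Y}{w}\Bigr]\,\tau(z;X,Y+w)\,\tau(q^{r(k-1)}z;X',Y'-w)\\
=(-z)^kq^{r\binom k2}\,[w^k]\;\Exp[w(X-X')]\,\tau\Bigl(q^{-r}z;X-\frac1w,Y\Bigr)\,\tau\Bigl(q^{rk}z;X'+\frac1w,Y'\Bigr).
\end{multline*}
\end{Lemma}

\begin{proof}
Define the Bernstein operators by
\[
\sum_aw^aH_af=\Exp[wX]\,f[X-1/w],\qquad\sum_bw^bH^*_bf=\Exp[-wX]\,f[X+1/w].
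\]
Then $H_as_\lambda$ is the Jacobi--Trudi determinant of the sequence $(a,\lambda_1,\lambda_2,\dots)$, see \cite[I.5, Example 29]{Mac}. The formula $\kappa(\lambda)=\sum_i\bigl(\binom{\lambda_i-i+1}2-\binom{1-i}2\bigr)$ is symmetric in the numbers $\lambda_i-i$, so it is not changed by straightening. Hence $H_as_\lambda$ is either $0$ or $\pm s_\mu$ with
\[
|\mu|=|\lambda|+a,\qquad\kappa(\mu)=\kappa(\lambda)-|\lambda|+\binom a2.
\]
The operator $H_b^*$ is the conjugate of $H_b$ by $f[X]\mapsto f[-X]$. This involution transposes partitions, which changes the sign of $\kappa$. Let $G_z$ be the operator that multiplies $s_\lambda$ by $(-z)^{|\lambda|}q^{r\kappa(\lambda)}$. We obtain
\[
G_zH_a=(-z)^aq^{r\binom a2}H_aG_{q^{-r}z},\qquad G_zH^*_b=(-z)^bq^{-r\binom b2}H^*_bG_{q^rz}.
\]
If $a+b=k$, then $\binom a2-\binom b2+(k-1)b=\binom k2$. So $\Omega=\sum_{a+b=k}H_a\otimes H_b^*$ satisfies
\[
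(G_z\otimes G_{q^{r(k-1)}z})\,\Omega=(-z)^kq^{r\binom k2}\,\Omega\,(G_{q^{-r}z}\otimes G_{q^{rk}z}).
\]
We apply both sides to $\Exp[XY]\Exp[X'Y']$, acting on $X$ and $X'$. The result follows, because $G_z\Exp[XY]=\tau(z;X,Y)$ and
\[
\Omega\bigl(\Exp[XY]\Exp[X'Y']\bigr)=[w^k]\Exp\Bigl[\frac{Y'-Y}{w}\Bigr]\Exp[X(Y+w)]\Exp[X'(Y'-w)].
\]
Each coefficient of $z$ in the resulting identity is a polynomial in the power sums, so the alphabets can be specialized freely.
\end{proof}

\begin{Proposition}
\label{prop:bilinear}
The series $P$ of \eqref{eq:P} satisfies
\begin{align}
\label{eq:bil1}
\frac{P(qz)-P(z)}{q-1}&=z\,\frac{Z(q^{-r}z)\,Z(q^{r+1}z)}{Z(z)\,Z(qz)},\\
\label{eq:bil2}
\frac{qP(q^rz)-P(z)}{q-1}&=\frac{Z(q^{-1}z)\,Z(q^{r+1}z)}{Z(z)\,Z(q^rz)}.
\end{align}
\end{Proposition}

\begin{proof}
Multiplying one alphabet of $\tau$ by $q$ has the same effect as replacing $z$ by $qz$.

We first use Lemma~\ref{lem:hirota} with $k=1$, $X=q\bb$, $X'=\bb$, and $Y=Y'=\ba$. On the right, we have $\Exp[w(X-X')]=1/(1-qw)$. So the coefficient of $w$ is $q$ times the value of the two other factors at $1/w=q$. We get
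\[
\dot Z(qz)Z(z)-Z(qz)\dot Z(z)=-qz\,Z(q^{-r}z)Z(q^{r+1}z).
\]
By Proposition~\ref{prop:tau}, this is \eqref{eq:bil1}.

We then take $k=2$, $X=\bb$, $X'=q\bb$, $Y=q\ba$, and $Y'=\ba$. Now $\Exp[w(X-X')]=1-qw$, so the right side is zero. On the left, $\Exp[(Y'-Y)/w]=1/(1-1/w)$. Setting
\[
J(w)=\tau(z;\bb,q\ba+w)\,\tau(q^rz;q\bb,\ba-w),
\]
the lemma says that the coefficients of $w^2,w^3,\dots$ in $J$ add up to zero. So $J(1)=J(0)+J'(0)$, that is,
\[
Z(z)Z(q^{r+2}z)=Z(qz)Z(q^{r+1}z)+t\,\dot Z(qz)Z(q^{r+1}z)-Z(qz)\dot Z(q^{r+1}z).
\]
The factor $t$ appears because the derivative lowers the degree in $Y$ by one. We divide by $Z(qz)Z(q^{r+1}z)$ and use Proposition~\ref{prop:tau}. The right side becomes
\[
\frac{qP(q^{r+1}z)-P(qz)}{q-1}.
\]
Replacing $z$ by $q^{-1}z$ gives \eqref{eq:bil2}.
\end{proof}

\subsection{Proof of the main result}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $R$ be attached to $P$ as in \eqref{eq:system}. By \eqref{eq:bil2}, the following product telescopes:
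\[
\prod_{j=0}^mR(q^{-j}z)=\prod_{j=0}^m\frac{Z(q^{-j-1}z)}{Z(q^{-j}z)}\cdot\frac{Z(q^{r+1-j}z)}{Z(q^{r-j}z)}=\frac{Z(q^{-r}z)\,Z(q^{r+1}z)}{Z(z)\,Z(qz)}.
\]
With \eqref{eq:bil1}, this shows that $P$ satisfies \eqref{eq:system}. The coefficients of $P$ are Laurent polynomials in $q$, so the equation remains true when $q$ is a prime power. By Proposition~\ref{prop:geometry} and the uniqueness of the solution, we have
\[
k_n(q)=\sum_{I\text{ interval of }\Tam}q^{\deg(I)}
\]
for every prime power $q$. The two sides are thus equal as Laurent polynomials, and \eqref{eq:points} gives the theorem.
\end{proof}

\begin{Remark}
Proposition~\ref{prop:tau} and the hook formula for $s_\lambda[\ba]$ and $s_\lambda[\bb]$ also give a closed expression for the Poincar\'e polynomials:
\[
\sum_{n\ge1}q^{-m\binom n2}k_n(q)\,z^n=(q-2+q^{-1})\,\frac{\sum_\lambda C_\lambda\,\omega_\lambda\,z^{|\lambda|}}{\sum_\lambda\omega_\lambda\,z^{|\lambda|}},
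\qquad
\omega_\lambda=\frac{q^{(m+1)\kappa(\lambda)}}{\prod_{h}(q^h-2+q^{-h})},
\]
where $h$ runs over the hook lengths of $\lambda$.
\end{Remark}

\begin{Remark}
Our proof compares generating functions, and it does not attach a cell or a cohomology class to a given interval. It would be interesting to build a basis of $H^*(\Kr,\QQ)$ directly from grafting trees, with the interval $I$ in cohomological degree $2\deg(I)$.
\end{Remark}

\end{document}
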